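\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ver}[1]{{}^{V}\!#1}

\begin{document}
\title{Hodge-Witt decomposition via small extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gregory and Langer that the relative crystalline cohomology of an infinitesimal deformation of an ordinary variety is a direct sum of Tate-twisted multiplicative displays. The proof is an induction on the length of the base ring. It rests on the fact that, along a small extension, Frobenius annihilates the cohomology of the kernel of reduction. It needs no liftings, no deformation space and no bound on the dimension, and applies whenever the ordinary closed fibre has torsion-free crystalline cohomology.
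\end{abstract}
\maketitle

\section{Introduction}

Throughout, $k$ is a perfect field of characteristic $p>0$, $(R,\m)$ is an artinian local ring with residue field $k$, and $X$ is a smooth proper $R$-scheme with closed fibre $X_k$. The relative de Rham-Witt complex of Langer and Zink \cite{LZ04} computes crystalline cohomology, so there is a spectral sequence
\begin{equation}\label{ss}
E_1^{j,i}=H^i(X,W\Omega^j_{X/R})\Rightarrow H^{i+j}_{\cris}(X/W(R)).
\end{equation}
The Nygaard complexes make $H^s_{\cris}(X/W(R))$ into a predisplay $\mathcal{P}^s$ \cite{LZ07}. We recall its definition in Section \ref{prelim}.

The closed fibre is \emph{ordinary} if the sheaves $B\Omega^j_{X_k/k}=d\Omega^{j-1}_{X_k/k}$ have no cohomology in any degree. In that case, for $R=k$, Illusie and Raynaud \cite{IR83} proved that \eqref{ss} degenerates and that its abutment splits. Langer and Zink \cite{LZ19} obtained such a splitting over $R$, compatible with the display structure, for ordinary K3 surfaces. Gregory and Langer \cite{GL22} extended it to surfaces, abelian schemes and $n$-folds, under assumptions on $p$ and on the liftings of $X$. We prove the following form of their result.

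\begin{thm}\label{main}
Suppose that $X_k$ is ordinary and that $H^s_{\cris}(X_k/W(k))$ is torsion-free for all $s$. Then:
\begin{enumerate}[(i)]
\item Each $H^i(X,W\Omega^j_{X/R})$ is a finite free $W(R)$-module, and
\[
W(R)\otimes_{F,W(R)}H^i(X,W\Omega^j_{X/R})\to H^i(X,W\Omega^j_{X/R}),\qquad \xi\otimes x\mapsto \xi Fx,
\]
is bijective. Thus $H^i(X,W\Omega^j_{X/R})$ is a multiplicative display.
\item The spectral sequence \eqref{ss} degenerates at $E_1$.
\item For every $s$ there is a canonical isomorphism of predisplays
\[
\bigoplus_{i+j=s}H^i(X,W\Omega^j_{X/R})(-j)\xrightarrow{\ \sim\ }\mathcal{P}^s.
\]
In particular $\mathcal{P}^s$ is a display, and $H^s_{\cris}(X/W(R))$ is the direct sum of the $H^{s-j}(X,W\Omega^j_{X/R})$, on which the crystalline Frobenius acts as $p^jF$.
\end{enumerate}
\end{thm}

In the terminology of \cite{GL22}, assertions (i)--(iii) say that $X$ admits a \emph{Hodge-Witt decomposition as displays} in all degrees.

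\begin{cor}\label{GL}
Suppose that $X_k$ is ordinary. Then $X$ admits a Hodge-Witt decomposition as displays in all degrees in each of the following cases.
\begin{itemize}
\item[(A)] For every $n$, $X$ has a smooth lifting to $W_n(R)$ whose Hodge cohomology is free and whose Hodge-de Rham spectral sequence degenerates at $E_1$.
\item[(B)] $X$ is the fibre, over an $R$-point, of a smooth proper family $f:\mathcal{X}\to\mathcal{S}$, where $\mathcal{S}$ is smooth over $\mathrm{Spf}\,W(k)$, the sheaves $R^if_*\Omega^j_{\mathcal{X}/\mathcal{S}}$ are locally free, and the Hodge-de Rham spectral sequence of $f$ degenerates at $E_1$.
\end{itemize}
\end{cor}

\begin{rem}
Case (B), in relative dimension $<p$, is the main theorem \cite[Theorem 1.6]{GL22}. Case (A) contains the theorems on surfaces and abelian schemes \cite[Theorems 1.2 and 1.4]{GL22}. Theorem \ref{main} makes no assumption on the deformation space of $X_k$. It therefore also settles, in the absence of crystalline torsion, the question about obstructed varieties raised in \cite[Remark 6.3]{GL22}.
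\end{rem}

The proof of case (B) in \cite{GL22} takes the summands from Deligne's theory of ordinary Hodge $F$-crystals over $\mathcal{S}$ \cite{Del81}. It identifies them with Hodge-Witt groups by means of Langer's comparison between the Nygaard complexes and filtered de Rham complexes of a lifting \cite{Lan18}, which is the source of the bound on the dimension. We use neither result.

Instead, let $R\to R/\epsilon R$ be a small extension, and let $K^j\subset W\Omega^j_{X/R}$ be the kernel of reduction. We show that ordinarity forces every cohomology class of $K^j$ to have the form $\sum_m V^m([\epsilon]a_m)$, with $a_m$ a Hodge cohomology class of $X_k$. Such a class is visibly killed by $F$. Hence the classes in the image of $F$ lift from $R/\epsilon R$ to $R$, and (i) follows by induction on the length of $R$. Parts (ii) and (iii) are formal consequences of (i). The inputs are the local description of $W\Omega^\bullet_{X/R}$ from \cite{LZ04} and the classical theory over $k$, both of which \cite{GL22} also relies on.

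Several of the ingredients have precedents. That Frobenius kills suitable Witt vectors of a nilpotent ideal is basic to Zink's deformation theory of displays \cite[Lemma 38]{Zin02}. The consequence that they annihilate the images of $V$ and $dV$ is used in \cite{GL21}. Lemma \ref{flat} belongs with the structure theorems of \cite{Ill79} and their relative versions in \cite{BER12}. Recognising a basis on the $V$-adic graded pieces follows \cite[Lemma 47]{LZ19}. Finally, Lemma \ref{contract} is the usual successive approximation for splitting off a unit-root part, as in \cite{Kat79}.

\section{De Rham-Witt complexes and higher displays}\label{prelim}

In this section we fix notation and state the results that we quote. We have $W_1\Omega^\bullet_{X/R}=\Omega^\bullet_{X/R}$, the differential of $W_n\Omega^\bullet_{X/R}$ is $W(R)$-linear, $F$ is multiplicative, and
\[
FV=p,\qquad FdV=d,\qquad dF=pFd,\qquad V(a\,Fb)=V(a)\,b.
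\]
The restriction $W_{n+1}\Omega^j_{X/R}\to W_n\Omega^j_{X/R}$ is surjective. We write $\gr^nW\Omega^j_{X/R}$ for its kernel, with the convention $W_0\Omega^j_{X/R}=0$. We need two local facts.

\begin{itemize}
\item[(W1)] \cite[Propositions 2.17 and 2.19]{LZ04}. Let $S$ be a $\mathbb{Z}_{(p)}$-algebra and $A=S[T_1,\dots,T_g]$. The basic Witt differentials give additive isomorphisms
\[
W_n\Omega^j_{A/S}\cong\bigoplus_{\lambda\in\Lambda,\ u(\lambda)<n}V^{u(\lambda)}W(S)/V^nW(S),
\]
natural in $S$ and compatible with restriction. The set $\Lambda$ and the function $u:\Lambda\to\mathbb{Z}_{\geq0}$ do not depend on $S$ or $n$. Moreover
\[
\gr^nW\Omega^j_{A/S}=V^n\Omega^j_{A/S}+dV^n\Omega^{j-1}_{A/S}.
\]
\item[(W2)] \cite[Proposition 1.7 and Appendix]{LZ04}. If $A\to B$ is an \'etale map of $R$-algebras, then $W_{n+1}(A)\to W_{n+1}(B)$ is \'etale, and for $m\leq n+1$
\begin{gather*}
W_{n+1}(B)\otimes_{W_{n+1}(A)}W_m\Omega^j_{A/R}=W_m\Omega^j_{B/R},\\
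W_{n+1}(B)\otimes_{W_{n+1}(A),F^n}A=B.
\end{gather*}
\end{itemize}

We also need two classical facts about the closed fibre.

\begin{itemize}
\item[(C1)] \cite[0.2.2 and I, Corollaire 3.9]{Ill79}. On $X_k$ there are exact sequences
\[
0\to B_n\Omega^j\to\Omega^j\xrightarrow{V^n}\gr^nW\Omega^j\to\Omega^{j-1}/Z_n\Omega^{j-1}\to0.
\]
Here $0=B_0\subset B_1\subset\cdots$ and $\Omega^{j-1}=Z_0\supset Z_1\supset\cdots$ are the higher boundaries and cycles. The Cartier operator and $d$ give isomorphisms of abelian sheaves
\[
B_{m+1}\Omega^j/B_m\Omega^j\cong B\Omega^j\cong Z_m\Omega^{j-1}/Z_{m+1}\Omega^{j-1}.
\]
\item[(C2)] \cite[IV, Th\'eor\`emes 4.5 and 4.13]{IR83}. If $X_k$ is ordinary, then $F$ is bijective on $H^i(X_k,W\Omega^j_{X_k/k})$, and this module is a direct summand of the finitely generated $W(k)$-module $H^{i+j}_{\cris}(X_k/W(k))$.
\end{itemize}

The rings $W_n(R)$ are artinian and local, so $W(R)$ is local with residue field $k$. The sheaf $W_n\Omega^j_{X/R}$ is coherent on the proper $W_n(R)$-scheme $W_n(X)$ \cite[Appendix]{LZ04}. Hence all cohomology groups at finite level $n$ below are $W(R)$-modules of finite length. By the Mittag-Leffler condition, cohomology at infinite level is their inverse limit, and long exact sequences pass to the limit. Any such limit $N=\varprojlim N_n$ is $p$-adically complete and separated, because $N/p^mN=\varprojlim N_n/p^mN_n$ and each $N_n$ is killed by a power of $p$.

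We now recall the predisplay $\mathcal{P}^s$, following \cite{LZ07} and \cite[\S1]{GL21}. Put $I_R=VW(R)$, and let the subscript $[F]$ denote restriction of scalars along $F$. For $r\geq0$ the Nygaard complex $N^r$ is
\[
(W\Omega^0_{X/R})_{[F]}\xrightarrow{d}\cdots\xrightarrow{d}(W\Omega^{r-1}_{X/R})_{[F]}\xrightarrow{dV}W\Omega^r_{X/R}\xrightarrow{d}W\Omega^{r+1}_{X/R}\xrightarrow{d}\cdots.
\]
At level $n$ one takes $W_{n-1}$ in degrees $<r$ and $W_n$ in the others. There are maps of complexes $\iota_r:N^{r+1}\to N^r$, $\alpha_r:I_R\otimes N^r\to N^{r+1}$ and $F_r:N^r\to N^0$. On a section $\omega$ of degree $l$ they are given by
\begin{equation}\label{nygaard}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
 & l<r & l=r & l>r\\ \hline
\iota_r\omega & p\omega & V\omega & \omega\\
\alpha_r(\Ver{\xi}\otimes\omega) & \xi\omega & \xi F\omega & \Ver{\xi}\cdot\omega\\
F_r\omega & \omega & F\omega & p^{l-r}F\omega
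\end{array}
\end{equation}
where products are taken in $W\Omega^\bullet_{X/R}$. The predisplay $\mathcal{P}^s$ consists of the modules $P_r=\HH^s(X,N^r)$ and the induced maps $\iota_r,\alpha_r,F_r$. A morphism of predisplays is a family of $W(R)$-linear maps, one for each $r$, which commutes with these operators.

Let $M$ be a finite free $W(R)$-module with a Frobenius-linear endomorphism $F$. We call $M$ \emph{multiplicative} if the linearisation of $F$ is bijective, that is, if $F$ carries a basis to a basis. In that case the map
\begin{equation}\label{Ftilde}
\tilde F:I_R\otimes M=I_RM\to M_{[F]},\qquad \Ver{\xi}\otimes x\mapsto\xi Fx,
\end{equation}
is an isomorphism. The $(-j)$-fold Tate twist $M(-j)$ of the associated multiplicative display \cite[\S2]{GL22} is given by
\begin{equation}\label{twist}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
 & r<j & r=j & r>j\\ \hline
M(-j)_r & M & M & I_R\otimes M\\
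\iota_r & \id & \text{multiplication} & p\\
\alpha_r & \text{multiplication} & \id & \Ver{\eta}\otimes\Ver{\xi}\otimes x\mapsto\Ver{(\eta\xi)}\otimes x\\
F_r & p^{j-r}F & F & \tilde F
\end{array}
\end{equation}
A finite direct sum of such twists is a display.

\section{From Hodge cohomology to the kernel of reduction}

In this section we compute how Hodge-Witt cohomology changes along a small extension. The first step is to make the graded pieces $\gr^nW\Omega^j_{X/R}$ into flat $R$-modules.

\begin{lemma}\label{flat}
The map
\[
\pi:\Omega^j_{X/R}\oplus\Omega^{j-1}_{X/R}\to\gr^nW\Omega^j_{X/R},\qquad(a,b)\mapsto V^na+dV^nb,
\]
is surjective, and its kernel is an $R$-submodule. With the resulting $R$-module structure, $\gr^nW\Omega^j_{X/R}$ is flat over $R$, and its formation commutes with base change to any quotient $R'$ of $R$.
\end{lemma}

\begin{proof}
The assertions are local, so let $X=\mathrm{Spec}\,B$ with $B$ \'etale over a polynomial algebra $A$. Write $\pi_A:E_A\to G_A$ and $\pi_B:E_B\to G_B$ for the maps in question.

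First consider $A=S[T_1,\dots,T_g]$ for a variable $\mathbb{Z}_{(p)}$-algebra $S$. Both $E_A$ and $G_A$ are direct sums of copies of $S$, naturally in $S$. For $E_A$ we use monomial forms, and for $G_A$ we use (W1) and $V^nW(S)/V^{n+1}W(S)=S$. Each matrix entry of $\pi_A$ is then an additive map $S\to S$ which is natural in $S$. Such a map is given by an additive polynomial over $\mathbb{Z}_{(p)}$, so it is multiplication by a constant. Thus $\pi_A$ is the base change to $S$ of a linear map of free $\mathbb{Z}_{(p)}$-modules. It is surjective by (W1). Taking $S=R$ proves the lemma for $A$.

To pass to $B$, let $x\in W_{n+1}(B)$ act on $E_B$ by
\[
x\cdot(a,b)=\bigl(F^n(x)\,a-F^n(dx)\wedge b,\ F^n(x)\,b\bigr),
\]
and similarly for $A$. By the Leibniz rule this is a module structure for which $\pi_B$ is linear. It commutes with the action of $R$. The module $E_B$ is an extension of $\Omega^{j-1}_{B/R}$ by $\Omega^j_{B/R}$, on both of which $W_{n+1}(B)$ acts through $F^n$. By (W2), $\pi_B$ is therefore obtained from $\pi_A$ by applying the exact functor $W_{n+1}(B)\otimes_{W_{n+1}(A)}-$. So $\pi_B$ is surjective, and
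\begin{equation}\label{kernel}
\ker\pi_B=W_{n+1}(B)\cdot\ker\pi_A
\end{equation}
is an $R$-submodule. The functor
\[
G_B\otimes_R-=W_{n+1}(B)\otimes_{W_{n+1}(A)}(G_A\otimes_R-)
\]
is exact, so $G_B$ is flat.

Finally, put $A'=A\otimes_RR'$ and $B'=B\otimes_RR'$. The map $\ker\pi_A\to\ker\pi_{A'}$ is onto by the polynomial case, and $W_{n+1}(B)\to W_{n+1}(B')$ is onto. By \eqref{kernel} for $B'$, so is $\ker\pi_B\to\ker\pi_{B'}$. This says that $G_B\otimes_RR'=G_{B'}$.
\end{proof}

\begin{lemma}\label{ordinary}
If $X_k$ is ordinary, then $V^n:\Omega^j_{X_k/k}\to\gr^nW\Omega^j_{X_k/k}$ induces isomorphisms on cohomology.
\end{lemma}

\begin{proof}
By (C1), its kernel and cokernel are successive extensions of copies of the sheaf $B\Omega^j_{X_k/k}$, which has no cohomology.
\end{proof}

Now let $0\neq\epsilon\in\m$ satisfy $\m\epsilon=0$. Put $R'=R/\epsilon R$, $X'=X\otimes_RR'$ and
\[
K^j_n=\ker\bigl(W_n\Omega^j_{X/R}\to W_n\Omega^j_{X'/R'}\bigr),\qquad H^i(X,K^j)=\varprojlim_nH^i(X,K^j_n).
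\]
By the surjectivity of $\pi$, the kernel of the surjection $W_n\Omega^j_{X/R}\to\Omega^j_{X_k/k}$ is locally generated, as a group, by sections $[x]a$ with $x\in\m$, $Va$ and $dVb$. The Teichm\"uller element $[\epsilon]$ kills all of these:
\[
[\epsilon][x]=0,\qquad[\epsilon]Va=V([\epsilon^p]a)=0,\qquad[\epsilon]dVb=d([\epsilon]Vb)=0.
\]
Multiplication by $[\epsilon]$ thus defines maps of abelian sheaves $\Omega^j_{X_k/k}\to K^j_n$. We obtain maps
\[
\theta_n:\bigoplus_{m=0}^{n-1}\Omega^j_{X_k/k}\to K^j_n,\qquad(a_m)\mapsto\sum_mV^m([\epsilon]a_m),
\]
compatible with restriction.

\begin{prop}\label{key}
If $X_k$ is ordinary, the $\theta_n$ induce a bijection
\[
\theta:\prod_{m\geq0}H^i(X_k,\Omega^j_{X_k/k})\xrightarrow{\ \sim\ }H^i(X,K^j),
\]
and $F$ acts as zero on $H^i(X,K^j)$.
\end{prop}

\begin{proof}
Tensor the sequence $0\to k\xrightarrow{\epsilon}R\to R'\to0$ with $\gr^nW\Omega^j_{X/R}$. By Lemma \ref{flat} we get an exact sequence
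\[
0\to\gr^nW\Omega^j_{X_k/k}\to\gr^nW\Omega^j_{X/R}\to\gr^nW\Omega^j_{X'/R'}\to0,
\]
whose first map sends $V^na$ to $V^n(\epsilon a)$. By the snake lemma and induction, the maps $W_n\Omega^j_{X/R}\to W_n\Omega^j_{X'/R'}$ are surjective and
\[
0\to\gr^nW\Omega^j_{X_k/k}\to K^j_{n+1}\to K^j_n\to0
\]
is exact. The map $\theta_{n+1}$ lifts $\theta_n$, and on the last summand it is the map $V^n$ of Lemma \ref{ordinary}. By the five lemma, every $\theta_n$ induces isomorphisms on cohomology. Passing to the limit gives the first assertion.

For the second it now suffices to see that $F\circ\theta_n=0$. We have $F[\epsilon]=[\epsilon^p]=0$. For $m\geq1$ we have $FV^m([\epsilon]a)=V^{m-1}([\epsilon]pa)=0$, since $p$ kills $\Omega^j_{X_k/k}$.
\end{proof}

\section{Lifting the multiplicative displays}

In this section we prove Theorem \ref{main}(i). Assume the hypotheses of the theorem and fix $j$. For a nonzero quotient $S$ of $R$ write $M^i_S=H^i(X_S,W\Omega^j_{X_S/S})$.

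\begin{lemma}\label{base}
The $W(k)$-module $M^i_k$ is finite free and multiplicative, and the projection induces an isomorphism $M^i_k/pM^i_k\cong H^i(X_k,\Omega^j_{X_k/k})$.
\end{lemma}

\begin{proof}
The first assertion follows from (C2) and torsion-freeness. On $X_k$ consider
\[
V:W_n\Omega^j\to\ker(W_{n+1}\Omega^j\to\Omega^j).
\]
On graded pieces it induces the maps $V:\gr^mW\Omega^j\to\gr^{m+1}W\Omega^j$ for $0\leq m<n$. These are isomorphisms on cohomology by Lemma \ref{ordinary}. In the limit we get a long exact sequence
\[
\cdots\to M^i_k\xrightarrow{V}M^i_k\to H^i(X_k,\Omega^j_{X_k/k})\to M^{i+1}_k\xrightarrow{V}\cdots.
\]
In every degree $V=pF^{-1}$ is injective and has the same image as $p$. The lemma follows.
\end{proof}

\begin{prop}\label{HW}
For every $i$, the $W(R)$-module $M^i_R$ has a finite basis which maps to a $W(k)$-basis of $M^i_k$. Moreover $M^i_R$ is multiplicative.
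\end{prop}

\begin{proof}
The second assertion follows from the first. Indeed, the determinant of $F$ in such a basis maps to a unit of $W(k)$, so it is a unit of the local ring $W(R)$.

We prove the first by induction on the length of $R$, starting from Lemma \ref{base}. If $R\neq k$, choose $0\neq\epsilon\in\m$ with $\m\epsilon=0$, and put $R'=R/\epsilon R$. The long exact sequence of $W(R)$-modules
\[
\cdots\to H^i(X,K^j)\to M^i_R\to M^i_{R'}\xrightarrow{\partial}H^{i+1}(X,K^j)\to\cdots
\]
commutes with $F$. By Proposition \ref{key}, $\partial F=F\partial=0$. By induction, the image of $F$ generates $M^i_{R'}$. Hence $\partial=0$ in all degrees.

Lift a basis of $M^i_{R'}$ as in the proposition to $e_1,\dots,e_h\in M^i_R$. These elements define a commutative diagram with exact rows
\[
\begin{array}{ccccccccc}
0&\to&W(\epsilon R)^h&\to&W(R)^h&\to&W(R')^h&\to&0\\[2pt]
&&\big\downarrow&&\big\downarrow&&\big\downarrow&&\\[2pt]
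0&\to&H^i(X,K^j)&\to&M^i_R&\to&M^i_{R'}&\to&0.
\end{array}
\]
The right vertical map is bijective, and it remains to show that the left one is. An element of $W(\epsilon R)$ is a sum $\sum_mV^m[\epsilon c_m]$ with uniquely determined $c_m\in k$. Let a bar denote the image in $H^i(X_k,\Omega^j_{X_k/k})$. The formula $V^m(\xi)\,\omega=V^m(\xi F^m\omega)$ gives
\[
\sum_{\nu=1}^h\Bigl(\sum_{m\geq0}V^m[\epsilon c_{m,\nu}]\Bigr)e_\nu=\theta\Bigl(\Bigl(\sum_{\nu=1}^hc_{m,\nu}\,\overline{F^me_\nu}\Bigr)_{m\geq0}\Bigr).
\]
For each $m$, the classes $\overline{F^me_1},\dots,\overline{F^me_h}$ form a $k$-basis of $H^i(X_k,\Omega^j_{X_k/k})$ by Lemma \ref{base}. Since $\theta$ is bijective, so is the left vertical map.
\end{proof}

\section{Hodge-Witt decomposition as displays}

In this section we deduce parts (ii) and (iii) of Theorem \ref{main} from part (i), and then prove Corollary \ref{GL}.

\begin{lemma}\label{contract}
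Let $M$ be multiplicative. Let $N$ be a $p$-adically complete and separated $W(R)$-module with a Frobenius-linear endomorphism $\psi$. Then $u\mapsto uF-p\psi u$ is a bijection from the linear maps $M\to N$ to the Frobenius-linear maps $M\to N$.
\end{lemma}

\begin{proof}
Since $F$ carries a basis to a basis, $u\mapsto uF$ is such a bijection. Define an additive endomorphism $T$ of $\mathrm{Hom}(M,N)$ by $T(u)F=\psi u$. Our map is $u\mapsto(u-pT(u))F$. As $\mathrm{Hom}(M,N)$ is a finite sum of copies of $N$, the operator $1-pT$ has the inverse $\sum_{m\geq0}p^mT^m$.
\end{proof}

Let $W\Omega^{\geq j}\subset W\Omega^\bullet_{X/R}$ be the subcomplex of terms of degree $\geq j$. It has a Frobenius-linear endomorphism $\varphi_j$, given by $p^{l-j}F$ in degree $l$. Put
\[
Q^s_j=\HH^s(X,W\Omega^{\geq j}),\qquad L^s_j=H^{s-j}(X,W\Omega^j_{X/R}).
\]

\begin{prop}\label{split}
Under the hypotheses of Theorem \ref{main}, the projection $Q^s_j\to L^s_j$ is surjective for all $s$ and $j$, so \eqref{ss} degenerates at $E_1$. It has a unique $W(R)$-linear section $\sigma_j$ with $\varphi_j\sigma_j=\sigma_jF$.
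\end{prop}

\begin{proof}
The endomorphism $\varphi_j$ acts on the long exact sequence
\[
\cdots\to Q^s_{j+1}\to Q^s_j\to L^s_j\xrightarrow{\delta}Q^{s+1}_{j+1}\to\cdots,
\]
by $F$ on $L^s_j$ and by $p\varphi_{j+1}$ on $Q^s_{j+1}$ and $Q^{s+1}_{j+1}$. Thus $\delta F-p\varphi_{j+1}\delta=0$. As $L^s_j$ is multiplicative, Lemma \ref{contract} gives $\delta=0$ for all $s$ and $j$.

Since $L^s_j$ is free, the projection has a linear section $\sigma$. The Frobenius-linear map $\varphi_j\sigma-\sigma F$ takes values in $Q^s_{j+1}$. Every linear section has the form $\sigma+u$ with $u:L^s_j\to Q^s_{j+1}$, and it has the required property exactly when
\[
uF-p\varphi_{j+1}u=\varphi_j\sigma-\sigma F.
\]
By Lemma \ref{contract} there is exactly one such $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (i) and (ii) are Propositions \ref{HW} and \ref{split}. For (iii) we extend $\sigma_j$ to a morphism of predisplays $L^s_j(-j)\to\mathcal{P}^s$.

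For $r\leq j$, let $\beta_r:W\Omega^{\geq j}\to N^r$ be the inclusion. For $r>j$, define a $W(R)$-linear map $\beta_r:I_R\otimes W\Omega^{\geq j}\to N^r$ in degree $l\geq j$ by
\[
\beta_r(\Ver{\xi}\otimes\omega)=
\begin{cases}
\xi\,\varphi_j\omega&\text{if }l<r,\\
p^{r-j-1}\,\Ver{\xi}\cdot\omega&\text{if }l\geq r.
\end{cases}
\]
This formula also makes sense at each finite level. It defines a map of complexes: in degree $r-1$ we have $dV(\xi p^{r-1-j}F\omega)=p^{r-1-j}\,\Ver{\xi}\cdot d\omega$, and the other degrees are clear.

We compare the operators \eqref{nygaard} with those of \eqref{twist}. On $W\Omega^{\geq j}$ we have $F_r=p^{j-r}\varphi_j$ for $r\leq j$. For $r<j$, $\iota_r$ is the identity there and $\alpha_r$ is multiplication. For $r=j$, $\alpha_j$ restricts to $\beta_{j+1}$, and $\iota_j\beta_{j+1}$ is multiplication. For $r>j$, put $y=\beta_r(\Ver{\xi}\otimes\omega)$. Using $FV=p$ and $\Ver{\eta}\cdot\Ver{\xi}=p\,\Ver{(\eta\xi)}$, we find
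\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
 & l<r & l=r & l>r\\ \hline
\iota_r\beta_{r+1}(\Ver{\xi}\otimes\omega) & p\,\xi\varphi_j\omega & V(p^{r-j}\xi F\omega) & p^{r-j}\,\Ver{\xi}\cdot\omega\\
\alpha_r(\Ver{\eta}\otimes y) & \eta\xi\varphi_j\omega & p^{r-j}\eta\xi F\omega & p^{r-j}\,\Ver{(\eta\xi)}\cdot\omega\\
F_ry & \xi\varphi_j\omega & p^{r-j}\xi F\omega & p^{l-j}\xi F\omega
\end{array}
\]
The three rows equal $py$, $\beta_{r+1}(\Ver{(\eta\xi)}\otimes\omega)$ and $\xi\varphi_j\omega$ respectively. In every case these are the rules \eqref{twist}, with $\varphi_j$ in place of $F$. Since $\varphi_j\sigma_j=\sigma_jF$, the maps $b_{j,r}:L^s_j(-j)_r\to P_r$ given by
\[
b_{j,r}(x)=\beta_r(\sigma_jx)\quad(r\leq j),\qquad b_{j,r}(\Ver{\xi}\otimes x)=\beta_r(\Ver{\xi}\otimes\sigma_jx)\quad(r>j)
\]
form a morphism of predisplays.

It remains to show that $\bigoplus_jb_{j,r}$ is bijective for each $r$. Let $N^{r,\geq j}\subset N^r$ be the subcomplex of terms of degree $\geq j$. By construction $b_{j,r}$ factors through $\HH^s(X,N^{r,\geq j})$. The composite
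\[
L^s_j(-j)_r\to\HH^s(X,N^{r,\geq j})\to H^{s-j}(X,W\Omega^j_{X/R})
\]
is the identity if $r\leq j$, and is the bijection $\tilde F$ of \eqref{Ftilde} if $r>j$. As this holds for all $s$, the long exact sequence of $N^{r,\geq j+1}\subset N^{r,\geq j}$ splits:
\[
\HH^s(X,N^{r,\geq j})=L^s_j(-j)_r\oplus\HH^s(X,N^{r,\geq j+1}).
\]
The left side vanishes for $j>s$. Descending induction on $j$ gives $P_r=\bigoplus_jL^s_j(-j)_r$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{GL}]
We check that $X_k$ has torsion-free crystalline cohomology. In both cases the given families have locally free de Rham cohomology in all degrees, which therefore commutes with base change. In case (A), base change along $W_n(R)\to W_n(k)$. In case (B), lift the $k$-point of the smooth formal scheme $\mathcal{S}$ to a $W_n(k)$-point and take the fibre of $f$. Either way, $X_k$ has a smooth lifting to $W_n(k)$ with free de Rham cohomology. So $H^s_{\cris}(X_k/W_n(k))$ is free over $W_n(k)$ for all $s$ and $n$.

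By the universal coefficient theorem, a summand $W(k)/p^a$ of $H^s_{\cris}(X_k/W(k))$ with $a\geq1$ would give the same summand of $H^s_{\cris}(X_k/W_n(k))$ for $n>a$. This is impossible, so Theorem \ref{main} applies.
\end{proof}

\end{document}
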